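\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\eps}{\epsilon}
\newcommand{\idist}[1]{\langle#1\rangle}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title{Badly approximable affine forms with infinitely many targets}
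\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bad^b$ be the set of real $m\times n$ matrices that are badly approximable for the target $b$. Countable intersections of these sets have full Hausdorff dimension. We prove a sharp converse: the intersection over any uncountable Borel set of targets has dimension at most $mn-\frac{mn}{m+n}$. The same bound holds for any infinite set of targets if the approximation constant is fixed, and there is an effective version for finite sets, with arbitrary weights. It follows that a measure of larger dimension gives positive mass to $\Bad^b$ for at most countably many $b$. We also prove this last statement for every absolutely friendly measure, however small its dimension. The main tool is a contraction inequality for a height function built from the autocorrelation and the diffraction of a periodic set.
\end{abstract}

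\maketitle

\section{Introduction}

\subsection{Main results}
For every real number $\alpha$, Dirichlet's theorem provides infinitely many integers $q$ for which $q\alpha$ lies within $1/|q|$ of an integer. Inhomogeneous Diophantine approximation asks how close the same multiples come to a prescribed target $b\in\R/\Z$. For almost every $\alpha$ the rate $1/|q|$ can be improved by an arbitrary constant factor, and the remaining numbers are called badly approximable for $b$. This article studies how these exceptional sets overlap as the target varies.

We work with matrices and with weights. Fix $r_1\geq\dots\geq r_m>0$ and $s_1\geq\dots\geq s_n>0$ with $\sum r_i=\sum s_j=1$. The \emph{unweighted case} is $r_i=1/m$, $s_j=1/n$. For $x\in\R^m$ and $y\in\R^n$ put
\[
\|x\|_{\br}=\max_i|x_i|^{1/r_i},\qquad \|y\|_{\bs}=\max_j|y_j|^{1/s_j},\qquad \idist{x}_{\br}=\min_{p\in\Z^m}\|x-p\|_{\br}.
\]
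For $b\in\T^m=\R^m/\Z^m$ and $\eps>0$, let
\[
\Bad^b(\eps)=\Big\{A\in M_{m,n}(\R):\liminf_{q\in\Z^n,\ \|q\|_{\bs}\to\infty}\|q\|_{\bs}\idist{Aq-b}_{\br}\geq\eps\Big\},
\]
and let $\Bad^b=\bigcup_{\eps>0}\Bad^b(\eps)$ and $\Bad_A=\{b:A\in\Bad^b\}$.

We recall what is known in the unweighted case. Each $\Bad^b$ is Lebesgue null. Einsiedler and Tseng \cite{ET11} showed that these sets are winning, and that their intersection over any countable set of targets has dimension $mn$. For a fixed constant, T.~Kim, W.~Kim and Lim \cite{KKL} proved that $\dim_H\Bad^b(\eps)\leq mn-c\eps^{M}$.

On the side of the targets, $\Bad_A$ always has full dimension \cite{BHKV10}. The set of $b$ with $A\in\Bad^b(\eps)$ has full dimension for some $\eps$ exactly when $A$ is singular on average \cite{KKL}; see \cite{LSS19,BKLR21} for earlier cases. Such matrices form a set of dimension at most $mn-\frac{mn}{m+n}$ \cite{KKLM17}. Hence this number bounds the dimension of $\bigcap_{b\in B}\Bad^b(\eps)$ whenever $B$ has \emph{full dimension}.

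Our first result gives the same bound whenever $B$ is \emph{infinite}, and nearly the same bound when $B$ is finite and large. No Diophantine, independence or separation condition is imposed on the targets. Put
\[
D=mn-\frac{1}{r_1+s_1},
\]
so that $D=mn-\frac{mn}{m+n}$ in the unweighted case. We write $\dim_P$ for the packing dimension, which is at least the Hausdorff dimension.

\begin{thm}\label{thmFinite}
For any weights there are $C,M>0$ with the following property. If $0<\eps<1$ and $B\subset\T^m$ consists of $k\geq C\eps^{-M}$ distinct targets, then
\[
\dim_P\bigcap_{b\in B}\Bad^b(\eps)\leq D+C\,\frac{\log\log k}{\log k}.
\]
In particular, the dimension is at most $D$ for every infinite set $B$.
\end{thm}

For a measure $\mu$ on matrices, one wants to know for which targets $\mu(\Bad^b)=0$. The set $\Bad_A$ is Lebesgue null when $A$ is not singular \cite{Kim07,Sha13}. So if $\mu$-almost no matrix is singular, Fubini's theorem gives the answer for almost every $b$. Theorem \ref{thmFinite} reduces the exceptions to a countable set.

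\begin{thm}\label{thmMeasure}
Fix any weights, and let $\mu$ be a Borel probability measure on $M_{m,n}(\R)$.
\begin{enumerate}
\item If $\mu$ vanishes on all Borel sets of Hausdorff dimension at most $D$, then $\mu(\Bad^b)=0$ for all but countably many $b\in\T^m$.
\item If $\mu$ vanishes on all Borel sets of Hausdorff dimension at most $D'$, where $D'>D$, then
\begin{equation}\label{eqSum}
\sum_{b\in\T^m}\mu(\Bad^b(\eps))\leq C\eps^{-M}\qquad(0<\eps<1),
\end{equation}
with $C,M$ depending only on $D'$ and the weights.
\end{enumerate}
\end{thm}

Exchanging the roles of matrices and targets gives a statement about $\nu(\Bad_A)$. This quantity was studied in \cite{MRS24} for algebraic measures $\nu$. We allow any measure without atoms.

\begin{cor}\label{corTargets}
For any weights and any non-atomic Borel probability measure $\nu$ on $\T^m$,
\[
\dim_H\{A:\nu(\Bad_A)>0\}\leq D.
\]
In particular, $\dim_H\bigcap_{b\in B}\Bad^b\leq D$ for every uncountable Borel set $B\subset\T^m$.
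\end{cor}

The assumption on the dimension of $\mu$ can be traded for regularity. Following \cite{KLW04,PV05}, call a compactly supported probability measure $\mu$ on $M_{m,n}(\R)$ \emph{absolutely friendly} if there are $C_0,\kappa_0>0$ such that
\[
\mu(2Q)\leq C_0\,\mu(Q),\qquad \mu\{A\in Q:\operatorname{dist}(A,\mathcal H)\leq\eta\rho\}\leq C_0\,\eta^{\kappa_0}\mu(Q)
\]
for every ball $Q$ of radius $\rho\leq1$ centred in $\Supp\mu$, every affine hyperplane $\mathcal H$ and every $\eta>0$. On the line, this includes every Ahlfors regular measure of positive dimension. For $b=0$ and self-similar measures, the full Khintchine theorem is known \cite{KL23,BHZ24,BHZ25}. The next theorem assumes no invariance of any kind.

\begin{thm}\label{thmFriendly}
In the unweighted case, every absolutely friendly measure $\mu$ satisfies \eqref{eqSum}, with $C,M$ depending on $\mu$. In particular, $\mu(\Bad^b)=0$ for all but countably many $b$.
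\end{thm}

Infinitely many exceptions do occur, and a power of $1/\eps$ is needed in \eqref{eqSum}. Indeed, in the unweighted case $\Bad^0(\eps)\subset\Bad^b(\ell^{-m-n}\eps)$ whenever $\ell b=0$ for a positive integer $\ell$. Thus every rational target is exceptional for a measure carried by $\Bad^0$.

Finally, the threshold $D$ is exact.

\begin{thm}\label{thmSharp}
In the unweighted case, there is a Cantor set $B\subset\T^m$ such that, for all $0<\eps\leq1/64$,
\[
\dim_H\bigcap_{b\in B}\Bad^b(\eps)=\dim_H\bigcap_{b\in B}\Bad^b=mn-\frac{mn}{m+n}.
\]
\end{thm}

We do not determine the best exponent $M$, and we make no claim of sharpness for unequal weights.

\subsection{Discussion of the proofs}
Let $d=m+n$ and
\[
a_t=\operatorname{diag}(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}),\qquad
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}.
\]
In \cite{KKL}, a pair $(A,b)$ is studied through the orbit of the grid $u_A(\Z^d-(b,0))$ under $a_t$, and dimension bounds come from effective entropy rigidity. We follow instead the union of the $k$ grids belonging to $k$ targets. If $A\in\Bad^b(\eps)$ for all of them, this periodic set eventually has a hole of fixed size at the origin. A hole forces a large Fourier coefficient at a bounded frequency, as in the study of Glasner's dilation problem \cite{Gla79,AP92}.

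Now rescale the periodic set to have density one. The frequency becomes very small, so the rescaled set behaves like a lattice with a very short dual vector. For lattices, the height function of Eskin, Margulis and Mozes \cite{EMM98}, in the sharp form of \cite{KKLM17}, shows that staying in the cusp for time $t$ has probability about $e^{-t}$. We prove an inequality with the same rate for \emph{all} periodic sets of density one, with constants independent of $k$ (Proposition \ref{propContract}). Periodic sets have no useful analogue of sublattices, and Poisson summation takes the place of exterior powers.

For Theorem \ref{thmFriendly}, we show that the $k$ grids separate, so that they form a set of positive dimension at scales above a power of $1/k$. We then raise this dimension with the projection theorem of Bourgain \cite{Bou10} and He \cite{He20}. This scheme goes back to \cite{BFLM11}, and we use it in the form developed in \cite{BH24,BHZ24}. In those works the initial dimension is produced by a random walk. Here it is supplied by the targets, so no independence between scales is needed.

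Section \ref{sec2} proves the contraction inequality. Section \ref{sec3} passes from bad approximability to Fourier coefficients. Section \ref{sec4} proves Theorems \ref{thmFinite} and \ref{thmMeasure} and Corollary \ref{corTargets}. Theorems \ref{thmFriendly} and \ref{thmSharp} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{A contraction inequality for periodic sets}\label{sec2}

Throughout, $\|\cdot\|$ is the largest absolute value of an entry of a vector or matrix, and $\idist{\cdot}$ is the corresponding distance to the integer vectors. Balls are closed and taken in this norm. We put $\cC_R=[-R,R]^d$ and $I=[-1,1]^{mn}\subset M_{m,n}(\R)$, and $dA$ is the uniform probability measure on $I$. Until Section \ref{sec5}, implied constants depend only on $m$, $n$ and the weights.

\subsection{Autocorrelation and diffraction}
A \emph{periodic set} is a union $S$ of distinct cosets $\Lambda+v_1,\dots,\Lambda+v_k$ of a lattice $\Lambda\subset\R^d$. The lattice is part of the data. For $\xi$ in the dual lattice $\Lambda^*$, put
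\[
\widehat S(\xi)=\frac1k\sum_{i=1}^k e^{2\pi\sqrt{-1}\,\xi\cdot v_i}.
\]
In this section $S$ has \emph{density one}, meaning that $\Lambda$ has covolume $k$. Its autocorrelation and diffraction are the positive measures
\[
\gamma_S=\frac1k\sum_{i,j=1}^k\sum_{v\in\Lambda}\delta_{v+v_i-v_j},\qquad
\gamma_S^*=\sum_{\xi\in\Lambda^*}|\widehat S(\xi)|^2\delta_\xi.
\]
Both give mass exactly $1$ to the origin. Poisson summation says that $\int f\,d\gamma_S=\int\hat f\,d\gamma_S^*$ for every Schwartz function $f$. Replacing $S$ by $gS$, with $g\in\SL_d(\R)$, pushes $\gamma_S$ forward by $g$ and $\gamma_S^*$ by $g^*={}^tg^{-1}$.

Fix an even Schwartz function $f_0\geq0$ such that $f_0\geq1$ on $\cC_1$ and $\hat f_0$ is supported in $\cC_1$. Applying Poisson summation to dilates of $f_0$ and of $\hat f_0$ gives, for all $R>0$,
\begin{equation}\label{eqDual}
\gamma_S(\cC_R)\ll R^d\gamma_S^*(\cC_{1/R}),\qquad \gamma_S^*(\cC_R)\ll R^d\gamma_S(\cC_{1/R}).
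\end{equation}

\subsection{The height function}
For $z=(x,y)$ and $\xi=(\xi',\xi'')$ in $\R^m\times\R^n$, define
\[
\varphi(z)=\prod_{i=1}^m\frac1{\max(|x_i|,\|y\|)},\qquad
\varphi^*(\xi)=\prod_{j=1}^n\frac1{\max(|\xi''_j|,\|\xi'\|)},
\]
with values in $(0,\infty]$. Note that $\varphi(z)\geq\|z\|^{-m}$ and $\varphi^*(\xi)\geq\|\xi\|^{-n}$.

\begin{defi}
The \emph{height} of a periodic set $S$ of density one is
\[
H(S)=\int_{\cC_1\setminus\{0\}}\varphi\,d\gamma_S+\int_{\cC_1\setminus\{0\}}\varphi^*\,d\gamma_S^*\in[0,\infty].
\]
\end{defi}

With the obvious diagonal matrices, we have
\begin{equation}\label{eqAction}
\begin{split}
a_Tu_Az&=\big(e^{\br T}(x+Ay),\,e^{-\bs T}y\big),\\
(a_Tu_A)^*\xi&=\big(e^{-\br T}\xi',\,e^{\bs T}(\xi''-{}^tA\xi')\big).
\end{split}
\end{equation}
So the two terms of $H$ are symmetric. They are exchanged by swapping $(m,\br,A,\gamma_S)$ with $(n,\bs,-{}^tA,\gamma_S^*)$, and the next two lemmas have dual versions with the same proofs.

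\begin{lem}\label{lemVector}
For $T\geq1$ and $z\neq0$,
\[
\int_I\varphi(a_Tu_Az)\,dA\ll T^me^{-T}\varphi(z).
\]
\end{lem}

\begin{proof}
If $y=0$, then $\varphi(a_Tu_Az)=e^{-T}\varphi(z)$. Suppose that $y\neq0$, and let $X_i$ be the $i$-th coordinate of $x+Ay$. Since all weights are at most $1$ and $\sum r_i=1$,
\[
\varphi(a_Tu_Az)\leq e^{-T}\prod_{i=1}^m\frac1{\max(|X_i|,e^{-2T}\|y\|)}.
\]
The $X_i$ are independent, so we may integrate each factor separately. If $|x_i|\geq2n\|y\|$, the $i$-th factor is at most $2/|x_i|$. Otherwise $|X_i|\leq3n\|y\|$, and $X_i$ has density at most $1/(2\|y\|)$. The mean of the $i$-th factor is then at most
\[
\frac1{\|y\|}\int_0^{3n}\frac{du}{\max(u,e^{-2T})}\ll\frac{T}{\max(|x_i|,\|y\|)}.\qedhere
\]
\end{proof}

The next lemma says that the long vectors of $\gamma_S$ are controlled by the short vectors of $\gamma_S^*$.

\begin{lem}\label{lemTail}
For $R\geq2$,
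\[
\int_{\cC_R\setminus\cC_1}\|z\|^{-m}\,d\gamma_S(z)\ll R^n+H(S).
\]
\end{lem}

\begin{proof}
Let $j$ run over the positive integers with $2^j\leq2R$. By \eqref{eqDual}, the integral is
\[
\ll\sum_j2^{-jm}\gamma_S(\cC_{2^j})\ll\sum_j2^{jn}\gamma_S^*(\cC_{2^{-j}}).
\]
The origin contributes $O(R^n)$ to the last sum. A point $\xi\in\cC_1\setminus\{0\}$ is counted with total weight at most $2\|\xi\|^{-n}\leq2\varphi^*(\xi)$.
\end{proof}

Fix $T_0\geq1$ with $e^{-\min(r_m,s_n)T_0}\leq1/3$.

\begin{prop}\label{propContract}
For every $T\geq T_0$ and every periodic set $S$ of density one,
\[
\int_IH(a_Tu_AS)\,dA\ll T^de^{-T}\big(H(S)+e^{dT}\big).
\]
The implied constant does not depend on the number of cosets.
\end{prop}

\begin{proof}
By symmetry it suffices to treat the first term of $H(a_Tu_AS)$. This is the $\gamma_S$-integral of $\varphi(a_Tu_Az)$ over those $z\neq0$ with $a_Tu_Az\in\cC_1$. By Lemma \ref{lemVector}, the points $z\in\cC_1$ contribute $O(T^me^{-T}H(S))$ on average.

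Suppose that $\|z\|>1$ and $a_Tu_Az\in\cC_1$ for some $A\in I$. Then $\|y\|\leq e^T$ and $\|x+Ay\|\leq1/3$. Hence $\|z\|\leq\frac12\|z\|+n\|y\|$, so
\[
\|z\|\leq2n\|y\|\leq2ne^T,\qquad\varphi(z)\leq\|y\|^{-m}\ll\|z\|^{-m}.
\]
By Lemmas \ref{lemVector} and \ref{lemTail}, these points contribute $O\big(T^me^{-T}(e^{nT}+H(S))\big)$.
\end{proof}

\section{Preliminaries for the upper bounds}\label{sec3}

\subsection{Correspondence with dynamics}
For a set $B\subset\T^m$ of $k$ targets, let
\[
S_B=\bigcup_{b\in B}\big(\Z^d-(b,0)\big),\qquad S_{A,t}=a_tu_AS_B,\qquad\Lambda_{A,t}=a_tu_A\Z^d.
\]
Thus $S_{A,t}$ consists of $k$ cosets of the unimodular lattice $\Lambda_{A,t}$. Removing one target changes only the constants in our theorems, so we assume in Sections \ref{sec3}--\ref{sec5} that $0\notin B$. Then
\[
\mathcal R_B=\{A:Aq-b\in\Z^m\text{ for some }q\in\Z^n,\ b\in B\}
\]
is a countable union of affine subspaces of dimension $mn-m$. Since $r_1\geq1/m$, this dimension is less than $D$. We need one direction of the Dani correspondence.

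\begin{lem}\label{lemDani}
Let $0<\eps<1$. If $A\in\bigcap_{b\in B}\Bad^b(\eps)$ and $A\notin\mathcal R_B$, then $S_{A,t}\cap\cC_\eps=\varnothing$ for all large $t$.
\end{lem}

\begin{proof}
Otherwise there is $b\in B$ such that, for arbitrarily large $t$, some $q\in\Z^n$ satisfies $e^t\idist{Aq-b}_{\br}\leq\eps$ and $e^{-t}\|q\|_{\bs}\leq\eps$. Since $A\notin\mathcal R_B$, infinitely many different $q$ occur. They all satisfy $\|q\|_{\bs}\idist{Aq-b}_{\br}\leq\eps^2<\eps$, a contradiction.
\end{proof}

\subsection{Holes and Fourier coefficients}
For a unimodular lattice $\Lambda$, put $L(\Lambda)=|\Lambda\cap\cC_1|$. A coset of $\Lambda$ has at most $L(\Lambda)$ points in any cube of side $1$. Regarding $\Lambda$ as a periodic set of density one, we get $L(\Lambda)\leq1+H(\Lambda)$, and \eqref{eqDual} gives
\begin{equation}\label{eqCount}
|\Lambda^*\cap\cC_R|\ll R^dL(\Lambda)\qquad(R\geq1).
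\end{equation}

\begin{lem}\label{lemHole}
There is $C_1=C_1(d)\geq1$ such that the following holds. Let $S$ be a periodic set with unimodular lattice $\Lambda$, and suppose that $S\cap\cC_\eps=\varnothing$, where $0<\eps<1$. Put $K=C_1L(\Lambda)^2\eps^{-2d}$. Then there is $\xi\in\Lambda^*$ with
\[
0<\|\xi\|\leq K\qquad\text{and}\qquad|\widehat S(\xi)|\geq1/K.
\]
\end{lem}

\begin{proof}
Rescaling a fixed bump function gives $h\geq0$ supported in $\cC_\eps$, with $\int h=1$ and $|\hat h(\xi)|\ll(\eps\|\xi\|)^{-2d}$. Since $h$ vanishes on $S$, Poisson summation gives
\[
\sum_{\xi\in\Lambda^*\setminus\{0\}}\hat h(\xi)\widehat S(\xi)=-1.
\]
By \eqref{eqCount}, the terms with $\|\xi\|>R$ contribute $O(L(\Lambda)\eps^{-2d}R^{-d})$. This is at most $1/2$ if $R^d$ is a suitable multiple of $L(\Lambda)\eps^{-2d}$. There remain $O(L(\Lambda)^2\eps^{-2d})$ terms, and $|\hat h|\leq1$, so one of them gives the required $\xi$.
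\end{proof}

\section{Upper bound for the dimension of the intersection}\label{sec4}

\subsection{A hole forces large height}
Let $S$ consist of $k$ cosets of a unimodular lattice $\Lambda$. The dilate $k^{1/d}S$ has density one, so we may define
\[
F(S)=1+H(\Lambda)+H(k^{1/d}S).
\]
Put $\eps'=\eps/(1+3n)$, and let $\cL$ be the family of such sets $S$ with $S\cap\cC_{\eps'}=\varnothing$.

\begin{prop}\label{propKilled}
There are $C,C_2>0$ such that the following holds. Let $0<\eps<1$, $k\geq C\eps^{-12d^2}$ and $T=\frac{\log k}{14d^2}$. Then $T\geq T_0$, and for every $S\in\cL$,
\[
\int_IF(a_Tu_AS)\,dA\leq\theta F(S),\qquad\text{where }\theta=C_2T^de^{-T}.
\]
\end{prop}

\begin{proof}
Let $K$ and $\xi$ be given by Lemma \ref{lemHole} for $\eps'$, so that $K\ll F(S)^2\eps^{-2d}$. The diffraction of $k^{1/d}S$ has an atom of mass at least $K^{-2}$ at $k^{-1/d}\xi$. If $K\leq k^{1/d}$, this atom lies in $\cC_1$, and
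\[
F(S)\geq K^{-2}\big(k^{1/d}/K\big)^n\geq K^{-3}k^{1/d}.
\]
The bound $F(S)\geq K^{-3}k^{1/d}$ is trivial if $K>k^{1/d}$. In both cases $F(S)^7\gg\eps^{6d}k^{1/d}$. For large $C$ we obtain $T\geq T_0$ and
\[
F(S)\geq k^{1/(14d)}=e^{dT}.
\]
Apply Proposition \ref{propContract} to $\Lambda$ and to $k^{1/d}S$. The last inequality absorbs the terms $e^{dT}$. It also absorbs the constant term of $F$, because $1\leq e^{-T}e^{dT}$.
\end{proof}

\subsection{The proof of Theorem \ref{thmFinite}}
Take $M=12d^2$, and let $C,T,\theta$ be as in Proposition \ref{propKilled}. By Lemma \ref{lemDani}, it suffices to bound the packing dimension of
\[
E_{t_0}=\{A:S_{A,t}\cap\cC_\eps=\varnothing\text{ for all }t\geq t_0\}
\]
for each large integer $t_0$. Fix $A_0\in E_{t_0}$ and put $S_0=S_{A_0,t_0}\in\cL$.

We first check that $F(S_0)<\infty$ when $t_0$ is large in terms of $B$. The function $\varphi$ can be infinite only where $y=0$, and $\varphi^*$ only where $\xi'=0$. By \eqref{eqAction}, such vectors are fixed by $u_{A_0}$ and expanded by $a_{t_0}$ in the respective actions. The four measures defining $F(S_B)$ have discrete support. So for large $t_0$, no nonzero vector of this kind contributes to $F(S_0)$.

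A neighbourhood of $A_0$ in $E_{t_0}$ is an affine image of
\[
E=\{A:\|A\|\leq1/4,\ a_tu_AS_0\cap\cC_\eps=\varnothing\text{ for all }t\geq0\}.
\]
It therefore suffices to bound the upper box dimension of $E$.

Let $A_1,A_2,\dots$ be independent and uniformly distributed in $I$, and put $S_j=a_Tu_{A_j}S_{j-1}$. Since $F\geq1$, iterating Proposition \ref{propKilled} gives
\begin{equation}\label{eqSurvive}
\operatorname{Prob}(S_1,\dots,S_N\in\cL)\leq\theta^NF(S_0).
\end{equation}
Let $\Delta$ be the linear map multiplying the $(i,j)$ entry of a matrix by $e^{-(r_i+s_j)T}\leq1/3$. Then
\[
S_j=a_{jT}u_{Z_j}S_0,\qquad Z_j=A_1+\Delta A_2+\dots+\Delta^{j-1}A_j.
\]
The matrix $Z_N-A_1$ is independent of $A_1$ and has norm at most $1/2$. Hence $Z_N$ has density $2^{-mn}$ on $\frac12I$.

Put $\rho_N=e^{-(r_1+s_1)NT}$, and suppose that $\|Z_N-A\|\leq\rho_N$ for some $A\in E$. For $j\leq N$ we have $S_j=u_{A'}a_{jT}u_AS_0$ with $A'=\Delta^{-j}(Z_j-A)$, and
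\[
\|A'\|\leq\|\Delta^{-j}(Z_N-Z_j)\|+\|\Delta^{-j}(Z_N-A)\|\leq\tfrac32+1\leq3.
\]
Since $u_{A'}^{-1}\cC_{\eps'}\subset\cC_\eps$, it follows that $S_j\in\cL$. By \eqref{eqSurvive}, for large $N$ the $\rho_N$-neighbourhood of $E$ has volume at most $2^{mn}\theta^NF(S_0)$. The upper box dimension of $E$ is thus at most
\[
mn-\frac{\log(1/\theta)}{(r_1+s_1)T}=D+\frac{\log(C_2T^d)}{(r_1+s_1)T}=D+O\Big(\frac{\log\log k}{\log k}\Big).
\]
This proves Theorem \ref{thmFinite}.\qed

\subsection{The proofs of Theorem \ref{thmMeasure} and Corollary \ref{corTargets}}

\begin{proof}[Proof of Theorem \ref{thmMeasure}]
(1) Suppose that uncountably many targets have $\mu(\Bad^b)>0$. Then there are $\eps\in(0,1)$ and distinct $b_1,b_2,\dots$ with $\mu(\Bad^{b_j}(\eps))\geq\eps$. The set $\limsup_j\Bad^{b_j}(\eps)$ has measure at least $\eps$. For every $k$, it lies in a countable union of $k$-fold intersections of the sets $\Bad^{b_j}(\eps)$. By Theorem \ref{thmFinite} its dimension is at most $D$, a contradiction.

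(2) By Theorem \ref{thmFinite}, there is $k\ll_{D'}\eps^{-M}$ such that any $k$ of the sets $\Bad^b(\eps)$ have $\mu$-null intersection. Given finitely many of these sets, almost every matrix lies in fewer than $k$ of them. Hence the sum of their measures is at most $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corTargets}]
The set $\{A:\nu(\Bad_A)>0\}$ is Borel. If its dimension exceeded $D$, Frostman's lemma would give a measure $\mu$ on it to which Theorem \ref{thmMeasure}(1) applies. As $\nu$ has no atoms,
\[
0<\int\nu(\Bad_A)\,d\mu(A)=\int\mu(\Bad^b)\,d\nu(b)=0,
\]
which is absurd. The second assertion follows because every uncountable Borel set carries a non-atomic probability measure.
\end{proof}

\section{Upper bound for absolutely friendly measures}\label{sec5}

In this section we are in the unweighted case and $\mu$ is absolutely friendly. For a ball $Q$ of radius at most $1$ centred in $\Supp\mu$, let $\mu_Q$ be the normalized restriction of $\mu$ to $Q$. A \emph{piece} of $\mu$ is the image of some $\mu_Q$ under the homothety carrying $Q$ onto $I$.

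We fix a sufficiently small ball $Q_0$ of this kind, and write $\PP$ and $\EE$ for probability and expectation when $A$ has law $\mu_{Q_0}$. Constants may depend on $\mu$ and on the exponents under discussion, but never on $B$, $k$ or $Q_0$.

\subsection{Decay, non-divergence and localization}
The first lemma is a form of \cite[Proposition 7.3]{KLW04}.

\begin{lem}\label{lemDecay}
There is $\kappa\in(0,1]$ such that, for every piece $\vartheta$, every nonzero polynomial $P$ of degree at most $d$ and every $\eta>0$,
\[
\vartheta\{|P|\leq\eta\,{\textstyle\sup_I}|P|\}\ll\eta^\kappa.
\]
\end{lem}

\begin{proof}
We use induction on the degree, and may assume that $\sup_I|P|=1$ and that $\eta$ is small. Either $|P|\geq1/2$ on $I$, or some partial derivative satisfies $\sup_I|\partial P|\gg1$. In the second case, the induction hypothesis bounds the measure of $\{|\partial P|\leq\eta^{1/4}\}$ by a constant times a power of $\eta$.

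Cover the rest of $\Supp\vartheta$ by balls of radius $\eta^{1/2}$ centred in it, with bounded overlap. On each ball, $P$ is within $O(\eta)$ of an affine function whose gradient has norm at least $\eta^{1/4}$. There the set $\{|P|\leq\eta\}$ lies within $O(\eta^{3/4})$ of a hyperplane, so it has relative measure $O(\eta^{\kappa_0/4})$ for the rescaled $\mu$. Summing over the balls and using the doubling property finishes the proof.
\end{proof}

\begin{lem}\label{lemNondiv}
There is $t(Q_0)$ such that $\PP(L(\Lambda_{A,t})\geq R)\ll R^{-\kappa/d}$ for all $t\geq t(Q_0)$ and $R\geq1$.
\end{lem}

\begin{proof}
We use quantitative non-divergence \cite[Theorem 4.3]{KLW04}. Suppose that, for every nonzero primitive subgroup $\Gamma\subset\Z^d$, the covolume of $a_tu_A\Gamma$ has the following two properties as a function of $A$:
\begin{itemize}
\item it obeys the estimate of Lemma \ref{lemDecay} on all balls centred in $\Supp\mu$ inside a fixed dilate of $Q_0$;
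\item it is at least $1$ somewhere on $Q_0\cap\Supp\mu$.
\end{itemize}
The theorem then says that $\Lambda_{A,t}$ has a nonzero vector of norm less than $\eta$ with probability $O(\eta^\kappa)$. Without such a vector $L(\Lambda_{A,t})\ll\eta^{-d}$, so this gives the lemma.

The covolume is the norm of a polynomial map of degree at most $d$, which gives the first property. The second is trivial for $\Gamma=\Z^d$. Let $0\neq w\in\bigwedge^j\R^d$ with $0<j<d$. The span of the vectors $u_Aw$ contains a nonzero vector fixed by all $u_A$. Such vectors lie in the top eigenspace of $a_t$, whose eigenvalue is at least $e^{t/d}$. So the component of $u_Aw$ in that eigenspace is a nonzero polynomial in $A$. By compactness and Lemma \ref{lemDecay},
\[
\sup_{A\in Q_0\cap\Supp\mu}\|a_tu_Aw\|\geq c(Q_0)e^{t/d}\|w\|
\]
for some $c(Q_0)>0$. The second property follows for large $t$.
\end{proof}

Put $\chi=1/m+1/n$, and enlarge $t(Q_0)$ so that $e^{-\chi t(Q_0)}$ is less than the radius of $Q_0$.

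\begin{lem}\label{lemLocal}
Let $t\geq t(Q_0)$ and $T\geq0$, and let $f$ be a Borel function of periodic sets with values in $[0,1]$. Let $G\subset Q_0\cap\Supp\mu$ be a Borel set such that
\[
\int f(a_Tu_{A'}S_{A,t})\,d\vartheta(A')\leq p
\]
for all $A\in G$ and all pieces $\vartheta$. Then $\EE f(S_{A,t+T})\leq\PP(G^c)+O(p)$.
\end{lem}

\begin{proof}
Cover $G$ by balls of radius $e^{-\chi t}$ centred in $G$, with bounded overlap. Since $a_tu_{A+e^{-\chi t}A'}=u_{A'}a_tu_A$, the mean of $f(S_{A,t+T})$ on each ball is at most $p$. All these balls lie in $2Q_0$, and $\mu(2Q_0)\ll\mu(Q_0)$.
\end{proof}

\subsection{Separating the targets}
Put $c=\kappa^2/(2d)$.

\begin{lem}\label{lemSeparate}
For $b\in\T^m\setminus\{0\}$ and $0<\rho\leq1/e$,
\[
\limsup_{t\to\infty}\PP\big(a_tu_A(\Z^d-(b,0))\cap\cC_\rho\neq\varnothing\big)\ll\rho^c,
\]
with an implied constant independent of $b$.
\end{lem}

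\begin{proof}
For an integer $s\geq0$ and $0<\eta\leq1$, let $E(s,\eta)$ be the event that $a_su_A(\Z^d-(b,0))$ contains a point with $\|x\|\leq\eta$ and $1/e\leq\|y\|\leq1$.

Suppose that $s\geq t(Q_0)$. Apply Lemma \ref{lemLocal} to this single grid, with $T=0$ and $G=\{L(\Lambda_{A,s})\leq\eta^{-\kappa/2}\}$. Only points in $\cC_d$ can be moved into the required region by some $u_{A'}$ with $A'\in I$. There are $O(\eta^{-\kappa/2})$ of them. By Lemma \ref{lemDecay}, each is so moved with probability $O(\eta^\kappa)$. With Lemma \ref{lemNondiv}, this gives $\PP(E(s,\eta))\ll\eta^c$. For each of the finitely many smaller $s$, we have $\PP(E(s,\eta))\to0$ as $\eta\to0$, because $\mu$ vanishes on hyperplanes.

Now suppose that $(e^{t/m}(Aq+p-b),e^{-t/n}q)\in\cC_\rho$. For large $t$ this forces $q\neq0$. Then $s=\lceil n\log\|q\|\rceil$ lies in $[0,t]$, and $E(s,\rho e^{-(t-s)/m})$ occurs. Summing over $s$ proves the lemma.
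\end{proof}

\begin{defi}
For a periodic set $S$ with $k$ cosets, let $W(S,\rho,\alpha)$ be the least proportion of cosets that must be deleted so that every cube of side $\rho$ contains at most $\rho^\alpha k$ of the remaining points. Call $\alpha>0$ \emph{admissible} if there are $\omega,\rho_0>0$, independent of $B$ and $Q_0$, such that
\[
\limsup_{t\to\infty}\EE\,W(S_{A,t},\rho,\alpha)\leq\rho^\omega\qquad\text{whenever }k^{-\omega}\leq\rho\leq\rho_0.
\]
\end{defi}

Any positive number below an admissible one is admissible.

\begin{lem}\label{lemBase}
The number $c/2$ is admissible.
\end{lem}

\begin{proof}
Let $X$ be the proportion of ordered pairs of cosets in $S_{A,t}$ that come within distance $\rho$ of each other. Applying Lemma \ref{lemSeparate} to the differences of the targets gives $\limsup_t\EE X\ll k^{-1}+\rho^c$.

By Lemma \ref{lemNondiv}, outside an event of probability $O(\rho^c)$ the lattice $\Lambda_{A,t}$ has no nonzero vector in $\cC_\rho$. A cube of side $\rho$ then contains at most one point of each coset. Delete the cosets that come within $\rho$ of more than $\rho^{c/2}k$ cosets. This shows that $W(S_{A,t},\rho,c/2)\leq X\rho^{-c/2}$ outside that event. We may therefore take $\omega=c/4$.
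\end{proof}

\subsection{Increasing the dimension}
Let $\cN_\delta$ denote the covering number by balls of radius $\delta$, and $\pi_V$ the orthogonal projection onto $V$. For subspaces $V,V'\subset\R^d$ of dimensions $m$ and $n$, let $|\det(V,V')|$ be the absolute determinant of the union of orthonormal bases of $V$ and $V'$.

\begin{thm}[{\cite[Theorem 1]{He20}}]\label{thmHe}
Given $0<\alpha<d$ and $\kappa'>0$, there is $\tau_0>0$ such that the following holds for small $\delta>0$. Let $X$ be a subset of the unit ball of $\R^d$, and let $\lambda$ be a probability measure on $m$-dimensional subspaces. Assume that $\cN_\delta(X)\geq\delta^{-\alpha+\tau_0}$ and that, for all $\rho\geq\delta$, all balls $Q$ of radius $\rho$ and all $n$-dimensional $V'$,
\[
\cN_\delta(X\cap Q)\leq\delta^{-\tau_0}\rho^{\kappa'}\cN_\delta(X),\qquad
\lambda\{V:|\det(V,V')|\leq\rho\}\leq\delta^{-\tau_0}\rho^{\kappa'}.
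\]
Then, for $V$ outside a set of measure at most $\delta^{\tau_0}$, every $X'\subset X$ with $\cN_\delta(X')\geq\delta^{\tau_0}\cN_\delta(X)$ satisfies $\cN_\delta(\pi_VX')\geq\delta^{-m\alpha/d-\tau_0}$.
\end{thm}

The statement remains true if $\tau_0$ is decreased. If $\tau_0$ works for $\alpha$, then $\tau_0/3$ works for all exponents within $\tau_0/3$ of $\alpha$. So the constants can be chosen uniformly for $\alpha$ in a compact subset of $(0,d)$. We need a version for measures and for the maps $p_A(x,y)=x+Ay$.

\begin{lem}\label{lemProject}
For $0<\alpha_0<1$ there is $\tau>0$ such that the following holds for all $\alpha\in[\alpha_0,d-\alpha_0]$, all pieces $\vartheta$ and all small $\delta$. Let $\sigma$ be a measure on $\cC_{d+1}$. Assume that balls of radius $\delta$ have mass at most $\delta^{\alpha-\tau}$, and that balls of any radius $\rho\geq\delta$ have mass at most $\delta^{-\tau}\rho^{\alpha_0}$. Put
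\[
Y_A=\big\{z:\sigma\{z':\|p_A(z'-z)\|\leq\delta\}>\delta^{m\alpha/d+\tau}\big\}.
\]
Then $\int\sigma(Y_A)\,d\vartheta(A)\leq\delta^\tau$.
\end{lem}

\begin{proof}
Take $\tau_0<1$ for $\kappa'=\min(\alpha_0,\kappa)$, and put $\tau=\tau_0/10$. For $A\in I$, the map $p_A$ is the orthogonal projection onto $V_A=\{(x,{}^tAx)\}$ followed by an isomorphism of bounded distortion. Up to bounded factors, $|\det(V_A,V')|$ is the absolute value of a nonzero polynomial in $A$ of degree at most $m$. Its supremum on $I$ is $\gg1$ by compactness of the Grassmannian. By Lemma \ref{lemDecay}, the law of $V_A$ satisfies the hypothesis of Theorem \ref{thmHe}. Also, $\sigma$ has total mass $O(\delta^{-\tau})$, so
\begin{equation}\label{eqSmallProj}
\cN_\delta(p_AY_A)\ll\delta^{-m\alpha/d-2\tau}.
\end{equation}

Partition $\R^d$ into half-open cubes of side $\delta$. Those of mass at most $\delta^{d+1}$ have total mass $O(\delta)$. Group the others into $O(\log(1/\delta))$ classes, so that masses within a class differ by a factor of at most $2$. The classes of mass less than $\delta^{2\tau}$ have total mass $O(\delta^{2\tau}\log(1/\delta))$.

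Let $X$ be the set of centres in one of the remaining classes. Our hypotheses give
\[
|X|\geq\delta^{-\alpha+3\tau},\qquad|X\cap Q|\ll\delta^{-3\tau}\rho^{\alpha_0}|X|
\]
for every ball $Q$ of radius $\rho\geq\delta$. So Theorem \ref{thmHe} applies after a fixed rescaling. By \eqref{eqSmallProj}, for $A$ outside a set of measure $O(\delta^{\tau_0})$, only a proportion $O(\delta^{\tau_0})$ of the cubes in the class can meet $Y_A$. Altogether,
\[
\int\sigma(Y_A)\,d\vartheta(A)\ll\delta+\delta^{2\tau}\log(1/\delta)+\delta^{\tau_0-\tau},
\]
which proves the lemma for small $\delta$.
\end{proof}

\begin{prop}\label{propAdmissible}
Every $\alpha\in(0,d)$ is admissible.
\end{prop}

\begin{proof}
Fix an arbitrarily small $\alpha_0\in(0,c/2]$, and let $\tau$ be given by Lemma \ref{lemProject}. By Lemma \ref{lemBase}, it suffices to show that if $\alpha\in[\alpha_0,d-\alpha_0]$ is admissible, with exponent $\omega$, then so is $\alpha+\tau$.

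Let $\rho$ be small, put $T=n\log(1/\rho)$ and $\delta=\rho^{d/m}$, and assume that $\delta\geq k^{-\omega}$. By \eqref{eqAction}, for $A'\in I$,
\begin{equation}\label{eqTube}
\|a_Tu_{A'}z\|\leq\rho\quad\Longrightarrow\quad\|p_{A'}z\|\leq\delta\ \text{ and }\ \|z\|\leq d.
\end{equation}
Let $G$ be the set of $A\in Q_0\cap\Supp\mu$ such that
\[
L(\Lambda_{A,t})\leq\delta^{-\tau/4},\qquad
\sum_{j\geq0,\ 2^j\delta\leq\delta^{\tau/2}}W(S_{A,t},2^j\delta,\alpha)\leq\delta^{\omega\tau/4}.
\]
By Lemma \ref{lemNondiv}, admissibility and Markov's inequality,
\[
\limsup_{t\to\infty}\PP(G^c)\ll\delta^{\kappa\tau/(4d)}+\delta^{\omega\tau/4}.
\]

Fix $A\in G$ and a piece $\vartheta$. Make the deletions for all the scales $2^j\delta$, call the remaining set $S'$, and give each of its points mass $1/k$. A ball of radius $\rho'\in[\delta,\delta^{\tau/2}]$ then has mass $O((\rho')^\alpha)$, and any translate of $\cC_{d+1}$ has mass $O(\delta^{-\tau/4})$. So, for every $v\in\R^d$, the restriction of this measure to $v+\cC_{d+1}$ satisfies the hypotheses of Lemma \ref{lemProject} after translation.

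Let $X_{A'}$ be the set of $z\in S'$ for which
\[
\big|\{z'\in S':\|a_Tu_{A'}(z'-z)\|\leq\rho\}\big|>\rho^{\alpha+\tau}k.
\]
It is a union of cosets. Since $\rho^{\alpha+\tau}\geq\delta^{m\alpha/d+\tau}$, Lemma \ref{lemProject} and \eqref{eqTube} give
\[
\int\frac1k\big|X_{A'}\cap(v+[0,1)^d)\big|\,d\vartheta(A')\leq\delta^\tau.
\]
Averaged over $v\in\R^d/\Lambda_{A,t}$, the integrand becomes the proportion of the $k$ cosets that lie in $X_{A'}$. Deleting these as well, we obtain
\[
\int W(a_Tu_{A'}S_{A,t},\rho,\alpha+\tau)\,d\vartheta(A')\leq\delta^{\omega\tau/4}+\delta^\tau.
\]
By Lemma \ref{lemLocal}, $\limsup_t\EE\,W(S_{A,t},\rho,\alpha+\tau)$ is at most a fixed positive power of $\rho$, for all small $\rho\geq k^{-\omega m/d}$. Hence $\alpha+\tau$ is admissible.
\end{proof}

\subsection{The proof of Theorem \ref{thmFriendly}}
Call a periodic set $S$ \emph{$R$-biased} if $|\widehat S(\xi)|\geq1/R$ for some $\xi\in\Lambda^*$ with $0<\|\xi\|\leq R$.

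\begin{prop}\label{propFourier}
There are $c_1,k_1>0$, depending only on $\mu$, such that for $k\geq k_1$,
\[
\limsup_{t\to\infty}\PP(S_{A,t}\text{ is }k^{c_1}\text{-biased})\leq1/4.
\]
\end{prop}

\begin{proof}
Put $\beta=\kappa/(20n)$, and let $\omega$ be the exponent belonging to the admissible number $d-\beta$. Set
\[
\rho=k^{-\omega},\qquad R=\rho^{-\min(\beta,\omega/4)},\qquad T=\tfrac m2\log(1/\rho),
\]
and define $c_1$ by $R=k^{c_1}$. Let $G$ be the set of $A\in Q_0\cap\Supp\mu$ with $L(\Lambda_{A,t})\leq\rho^{-\beta}$ and $W(S_{A,t},\rho,d-\beta)\leq\rho^{\omega/2}$. For large $k$, we have $\limsup_t\PP(G^c)\leq1/8$.

Fix $A\in G$, and write $S=S_{A,t}$ and $\Lambda=\Lambda_{A,t}$. Let $J$ index the cosets that remain after deletion, and put $\phi(\xi)=\frac1k\sum_{i\in J}e^{2\pi\sqrt{-1}\,\xi\cdot v_i}$. Then $|\phi-\widehat S|\leq\rho^{\omega/2}\leq1/(2R)$. By Poisson summation,
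\[
\sum_{\xi\in\Lambda^*}f_0(\rho\xi)|\phi(\xi)|^2
=\frac{\rho^{-d}}{k^2}\sum_{i,j\in J}\sum_{v\in\Lambda}\hat f_0\Big(\frac{v+v_i-v_j}{\rho}\Big)\ll\rho^{-\beta}.
\]
Hence the set
\[
\Xi=\{\xi\in\Lambda^*:0<\|\xi\|\leq1/\rho,\ |\widehat S(\xi)|\geq1/R\}
\]
has $O(\rho^{-3\beta})$ elements. Counting the multiples of $\xi$ in \eqref{eqCount} shows that each of them satisfies $\|\xi\|\gg\rho^\beta$.

Suppose that $a_Tu_{A'}S$ is $R$-biased, with $A'\in I$, and write the frequency responsible as $(a_Tu_{A'})^*\xi$. By \eqref{eqAction},
\[
\|\xi'\|\leq\rho^{-1/2-\beta},\qquad\|\xi''-{}^tA'\xi'\|\leq\rho^{1/(2n)-\beta}.
\]
So $\xi\in\Xi$ when $k$ is large. For fixed $\xi\in\Xi$, the supremum of $\|\xi''-{}^tA'\xi'\|$ over $A'\in I$ is at least $\|\xi\|\gg\rho^\beta$. By Lemma \ref{lemDecay}, under any piece the second inequality has probability
\[
\ll\rho^{\kappa(1/(2n)-2\beta)}\leq\rho^{8\beta}.
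\]
Summing over $\Xi$ gives $O(\rho^{5\beta})$. Lemma \ref{lemLocal} now proves the proposition for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFriendly}]
By Lemma \ref{lemNondiv}, there is $L_0$, depending only on $\mu$, such that $\limsup_t\PP(L(\Lambda_{A,t})>L_0)\leq1/4$. Suppose that
\[
k\geq k_1\qquad\text{and}\qquad k^{c_1}\geq C_1L_0^2\eps^{-2d}.
\]
Lemma \ref{lemHole} and Proposition \ref{propFourier} give $\limsup_t\PP(S_{A,t}\cap\cC_\eps=\varnothing)\leq1/2$. Since $\mu(\mathcal R_B)=0$, Lemma \ref{lemDani} and Fatou's lemma yield
\[
\mu_{Q_0}\Big(\bigcap_{b\in B}\Bad^b(\eps)\Big)\leq\frac12.
\]
This holds for every small ball $Q_0$ centred in $\Supp\mu$. By the density theorem, the intersection is $\mu$-null. Now \eqref{eqSum} follows as in the proof of Theorem \ref{thmMeasure}(2), with $M=2d/c_1$. A convergent sum has only countably many nonzero terms, so letting $\eps\to0$ along a sequence gives the last assertion.
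\end{proof}

\section{Sharpness of the dimension estimates}\label{sec6}

We remain in the unweighted case. The upper bounds in Theorem \ref{thmSharp} follow from Corollary \ref{corTargets}. For the lower bounds we use the classical transference inequality
\begin{equation}\label{eqTransfer}
\idist{\xi\cdot b}\leq m\|\xi\|\idist{Aq-b}+n\|q\|\idist{{}^tA\xi}\qquad(\xi\in\Z^m,\ q\in\Z^n),
\end{equation}
which follows from $\xi\cdot b=\xi\cdot(b-Aq)+q\cdot{}^tA\xi$.

\subsection{Very singular matrices}
A matrix $A$ is \emph{very singular} if, for some $\delta>0$, the lattice $\Lambda_{A,t}$ has a nonzero vector of norm at most $e^{-\delta t}$ for all large $t$. For $d\geq3$, these matrices form a set of Hausdorff dimension $D$ \cite[Theorem 3.4]{DFSU24}. The following argument extends one for a single target; see \cite{BL05} and \cite[Section 1.6]{Mir26}. Lower bounds for prescribed finite families of targets are given in \cite[Theorem 1.3]{Mir26}.

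\begin{prop}\label{propSharp}
Let $d\geq3$, and let $B_0\subset\T^m$ be a nonempty compact set of upper box dimension zero. For almost every $b_0\in\T^m$ and every $\eps>0$,
\[
\dim_H\bigcap_{b\in b_0+B_0}\Bad^b(\eps)\geq D.
\]
\end{prop}

\begin{proof}
Let $A$ be very singular. By Minkowski's second theorem and Mahler's duality, the lattices $\Lambda_{A,t}^*$ also have exponentially short vectors. So there is $\delta>0$ such that, for every large integer $t$, some $\xi_t\in\Z^m\setminus\{0\}$ satisfies
\[
\|\xi_t\|\leq e^{t/m-\delta t},\qquad\idist{{}^tA\xi_t}\leq e^{-t/n-\delta t}.
\]
The set $B_0$ is covered by $e^{o(t)}$ cubes of side $e^{-t/m}$, and $\xi_t\cdot b$ varies by at most $me^{-\delta t}$ on each. Thus the set of $b_0$ with
\[
\min_{b\in b_0+B_0}\idist{\xi_t\cdot b}<e^{-\delta t/2}
\]
has measure at most $e^{-\delta t/2+o(t)}$. By the Borel--Cantelli lemma, almost every $b_0$ lies in only finitely many of these sets. For such $b_0$, inequality \eqref{eqTransfer} with $\xi=\xi_t$ and $t=\lceil n\log\|q\|\rceil$ gives
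\begin{equation}\label{eqInfinite}
\|q\|^n\min_{b\in b_0+B_0}\idist{Aq-b}^m\to\infty\qquad\text{as }\|q\|\to\infty.
\end{equation}

Choose Frostman measures $\mu_1,\mu_2,\dots$ on the very singular matrices, with exponents tending to $D$. Condition \eqref{eqInfinite} is Borel in $(A,b_0)$. By Fubini's theorem, for almost every $b_0$ and every $j$, it holds for $\mu_j$-almost every $A$. This proves the proposition.
\end{proof}

Taking $B_0$ to be a Cantor set of box dimension zero proves Theorem \ref{thmSharp} for $d\geq3$.

\subsection{Continued fractions}
Let $m=n=1$, so that $D=1/2$. For $j\geq2$, put
\[
M_j=2^{4j^3},\qquad K_j=2^{-j(j+4)}M_j,\qquad Y_j=\prod_{i=2}^j(2M_i+1).
\]
Choose a Cantor set $B_0\subset[0,1/8]$ which, for every $j\geq2$, is covered by $j$ intervals of length $2^{-j-4}/Y_j$. To obtain one, make the $2^i$ intervals at the $i$-th stage short enough to serve for all $2^i\leq j<2^{i+1}$. We show that $B=\frac12+B_0$ has the required property.

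We construct numbers $\alpha=[0;1,c_2,c_3,\dots]$. Their denominators satisfy $q_0=q_1=1$ and $q_j=c_jq_{j-1}+q_{j-2}$. We require each $c_j$ to be even and at most $2M_j$, so that $q_j$ is odd and at most $Y_j$. We also require
\begin{equation}\label{eqBohr}
\idist{c_jq_{j-1}b}\leq2^{-j-3}\qquad\text{for all }b\in B_0.
\end{equation}

At each step there are at least $K_j$ choices of $c_j$. To see this, pick points $b_1,\dots,b_j$, one in each covering interval, and divide $\T^j$ into $2^{j(j+4)}$ cubes of side $2^{-j-4}$. One cube contains the point $(2\ell q_{j-1}b_i)_{i\leq j}$ for more than $K_j$ values of $\ell\in\{0,\dots,M_j\}$. Subtracting the smallest of these from the others gives $K_j$ values $\ell\geq1$ with $\idist{2\ell q_{j-1}b_i}\leq2^{-j-4}$ for all $i$. Since $2\ell q_{j-1}\leq Y_j$, the number $c_j=2\ell$ satisfies \eqref{eqBohr}.

Keep exactly $K_j$ choices at each step, and distribute mass equally among them. A cylinder of level $j$ then has mass $(K_2\cdots K_j)^{-1}=Y_j^{-1+o(1)}$ and length at least $\frac12Y_j^{-2}$. An interval of length between $\frac12Y_{j+1}^{-2}$ and $\frac12Y_j^{-2}$ meets at most three such cylinders, and $\log Y_{j+1}/\log Y_j\to1$. By the mass distribution principle, the numbers constructed form a set of dimension at least $1/2$.

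Let $\alpha$ be one of them. By \eqref{eqBohr} and the recurrence,
\[
\idist{q_jb}\leq\tfrac18+\sum_{i\geq2}2^{-i-3}\leq\tfrac14\qquad(b\in B_0,\ j\geq0).
\]
As $q_j$ is odd, $\idist{q_jb}\geq1/4$ for all $b\in B$. Given an integer $q\neq0$, choose $j\geq1$ with $q_j\leq8|q|<q_{j+1}$. Since $\idist{q_j\alpha}\leq1/q_{j+1}$, inequality \eqref{eqTransfer} gives
\[
\tfrac14\leq8|q|\idist{q\alpha-b}+\tfrac18\qquad(b\in B).
\]
Thus $\alpha\in\Bad^b(1/64)$ for every $b\in B$, which completes the proof of Theorem \ref{thmSharp}.\qed

\end{document}
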